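\documentclass[12pt,reqno,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}

\newtheorem{ut}{Theorem}
\newtheorem{up}[ut]{Proposition}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{uq}{Question}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\title{Pinched stars and Suslinian Bellamy dendroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of smooth dendroids in the plane. Every external ray of such a dendroid lands, and the dendroid is obtained, together with its embedding, by collapsing circular arcs in a star-shaped compact set. With this model we characterize the spaces which embed into the endpoint set of a smooth plane dendroid, and the connected spaces which occur as the whole endpoint set (the initial point is disregarded). In particular, there is a Suslinian smooth plane dendroid whose endpoint set is connected and whose other points are all inaccessible. This answers two questions of Lipham. No such dendroid is rational.
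\end{abstract}

\maketitle

\section{Introduction}

The endpoints of a dendrite form a zero-dimensional set. Without local connectedness this fails, even for smooth dendroids in the plane. The endpoint set of the Lelek fan is $1$-dimensional \cite{lel}, and Bellamy \cite{bel} built a smooth plane dendroid whose endpoints form a connected set and are its only accessible points. A smooth plane dendroid with connected endpoint set is now called a \textit{Bellamy dendroid}.

A general study of these phenomena was made by Lipham \cite{lip}. Let $X$ be a plane dendroid which is smooth at $p$, and write $E^*(X)$ for its set of endpoints other than $p$. Lipham proved that the points of $E^*(X)$ are accessible, that any two of them are separated in $E^*(X)$ by two others, and that $E^*(X)$ is almost zero-dimensional unless $X$ contains a Bellamy dendroid. He deduced that a $1$-dimensional endpoint set forces $X$ to contain a Bellamy dendroid or uncountably many disjoint arcs. Two questions were left open \cite[\S7]{lip}. Can a Bellamy dendroid be Suslinian? Must a Suslinian smooth plane dendroid have an accessible point which is not an endpoint?

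We approach these questions by describing all smooth plane dendroids. First we prove that every external ray of $X$ lands, and that each impression lies on the arc from $p$ to the landing point (\S3). The heights of the landing points define an upper semi-continuous function $\varphi$ on the circle, and this function determines both $X$ and its position in the plane. Namely, $X$ is obtained from the star $\{te^{is}:0\le t\le\varphi(s)\}$ by collapsing the components of its intersections with circles about the origin. Conversely, every such pinched star is a smooth plane dendroid (\S4). Endpoints correspond to the \textit{peaks} of $\varphi$, which are the points having lower values arbitrarily close on both sides. The dendroid is Suslinian exactly when $\varphi$ has countably many discontinuities.

Next we show that if the left and the right discontinuities of an upper semi-continuous function are dense, then a small perturbation turns \textit{every} point into a peak without changing the topology of the graph (\S5). This leads to our main results on endpoints (\S6). A space embeds into some $E^*(X)$ if and only if it admits what we call a circular coordinate. Every non-degenerate connected space with a circular coordinate is homeomorphic to $E^*(X)$ for a Bellamy dendroid $X$. This dendroid is Suslinian if and only if the space is locally connected at all but countably many points.

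In \S7 we answer both of Lipham's questions: \textit{there is a Suslinian Bellamy dendroid in which only endpoints are accessible, however it is embedded in the plane.} The example is sharp in the sense that no Bellamy dendroid is rational. We do not determine which disconnected spaces are homeomorphic to the whole of some $E^*(X)$; see \S8.

Several of the ideas have precedents. For dendrites, our model amounts to the coding of a real tree by a continuous function (Aldous, Le Gall; see \cite{duq}), and it is related to the pinched disk model of a locally connected continuum \cite{dou}. Straight models defined by upper semi-continuous functions were found by Aarts and Oversteegen for hairy arcs \cite{ao}, and by Cheraghi and Pedramfar for hairy Cantor sets \cite{cp}. The latter paper also uses conformal rays, and its Lemma 4.2 is an analogue of our Theorem \ref{land}. The description of a space by a coarser topology and a semi-continuous function comes from the theory of almost zero-dimensional spaces \cite{ot,dvm}. The connected graphs that we use go back to Kuratowski and Sierpi\'nski \cite{ks}.

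\section{Basic notions}

All spaces are separable and metrizable, and the plane is identified with $\C$.

\subsection{Dendroids}

A \textbf{dendroid} is a non-degenerate arcwise connected continuum in which any two subcontinua have connected intersection. Its subcontinua are arcwise connected, and any two of its points $x,y$ are joined by a unique arc $\alpha(x,y)$. A plane dendroid is nowhere dense and does not separate the plane (see \cite[\S2]{lip}). An \textbf{endpoint} of $X$ is a point which is interior to no arc of $X$, and $E(X)$ is the set of endpoints. A point of $X\subset\C$ is \textbf{accessible} if some arc in $\C$ meets $X$ in that point only.

The dendroid $X$ is \textbf{smooth} at $p$ if $\alpha(p,x)$ depends continuously on $x$ in the Hausdorff metric. Each smooth dendroid will come with such an \textbf{initial point} $p$. We write $x\le y$ when $x\in\alpha(p,y)$. This is a closed partial order, and its set of maximal elements is
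$$E^*(X)=E(X)\setminus\{p\}.$$
A \textbf{height function} is a continuous $h:X\to[0,\infty)$ such that $h(p)=0$, and $h(x)<h(y)$ whenever $x<y$. One exists by \cite[Theorem 10]{ce}. For $t\ge0$, let $x_t$ be the point of $\alpha(p,x)$ of height $\min\{t,h(x)\}$. By smoothness, $x_t$ is continuous in $(x,t)$.

A continuum is \textbf{Suslinian} if every family of pairwise disjoint non-degenerate subcontinua is countable. It is \textbf{rational} if the open sets with countable boundary form a basis. Rational continua are Suslinian.

\subsection{Functions on the circle}

Let $\T=\mathbb R/2\pi\mathbb Z$. An \textbf{interval} is a non-degenerate connected proper subset of $\T$. We abbreviate upper semi-continuous to \textbf{USC}, and all USC functions are assumed to be bounded.

Let $f:\T\to\mathbb R$ be USC. The \textbf{graph topology} $\tau_f$ on $\T$ is the one in which $x_n\to s$ means that $x_n\to s$ in the usual sense and $f(x_n)\to f(s)$. Thus $(\T,\tau_f)$ is a copy of the graph of $f$. Topological terms refer to the usual topology unless $\tau_f$ is mentioned.

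A discontinuity of $f$ is called a \textbf{jump}. We call $s$ a \textbf{left jump} if $f$ is discontinuous at $s$ from the left, that is, if $\liminf_{x\uparrow s}f(x)<f(s)$. \textbf{Right jumps} are defined likewise. Both notions depend only on $\tau_f$. A point $s$ is a \textbf{peak} if for every $\delta>0$ the function $f$ takes a value less than $f(s)$ in each of $(s-\delta,s)$ and $(s,s+\delta)$. Equivalently, $\{s\}$ is a component of $\{f\ge f(s)\}$. A peak need not be a local maximum.

We say that $f$ is \textbf{Darboux} if
$$\limsup_{x\uparrow s}f(x)=f(s)=\limsup_{x\downarrow s}f(x)\quad\text{for all }s.$$
A function of Baire class one with this property has connected graph over every interval \cite[Chapter II, Theorem 1.1]{bru}. So if $f$ is USC and Darboux, then $\T$ and all of its intervals are $\tau_f$-connected.

\begin{up}\label{fun}
Let $f:\T\to\mathbb R$ be USC.
\begin{itemize}
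\item[(1)] If $w$ is USC and $\tau_f$-continuous, then $\tau_{f+w}=\tau_f$.
\item[(2)] All but countably many jumps of $f$ are two-sided. Every two-sided jump is a peak.
\item[(3)] An open interval with no left jump, or with no right jump, contains uncountably many points which are neither peaks nor jumps.
\item[(4)] For each countable $Z\subset\T$ there is a Darboux USC function which has a two-sided jump at each point of $Z$ and is continuous elsewhere.
\end{itemize}
\end{up}

\begin{proof}
(1) Let $x_n\to s$. If $f(x_n)\to f(s)$ then $w(x_n)\to w(s)$. Conversely, we have $\limsup f(x_n)\le f(s)$ and $\limsup w(x_n)\le w(s)$. So if the sum converges to $f(s)+w(s)$, then $f(x_n)\to f(s)$.

(2) Suppose that $s$ is a left jump but not a right jump. Choose a rational $q$ and an integer $n$ such that $\liminf_{x\uparrow s}f(x)<q$ and $f>q$ on $[s,s+1/n]$. No point of $(s,s+1/n]$ can receive the same pair $(q,n)$, so each pair is used finitely often. The other side is symmetric. The second statement is clear.

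(3) By (2), it suffices to find uncountably many non-peaks. Say the interval has no left jump. If $f$ is non-increasing on it, then it contains no peak. Otherwise it contains points $x<y$ with $f(x)<f(y)$. For $t\in(f(x),f(y))$ put $a=\sup\{s\in[x,y]:f(s)<t\}$. Then $x<a<y$ and $f\ge t$ on $[a,y]$, and left continuity gives $f(a)=t$. So $a$ is not a peak, and distinct values of $t$ give distinct points.

(4) Let $o(s)=\cos(1/\sin(s/2))$ for $s\ne0$, and $o(0)=1$. If $z_1,z_2,\ldots$ lists $Z$ without repetition, take $\sum_k2^{-k}o(s-z_k)$. The series converges uniformly, and at each point at most one term is discontinuous.
\end{proof}

\section{Landing of external rays}

In this section $X\subset\C$ is a dendroid which is smooth at $p$. Let $\Omega=\C\setminus X$, and let $\Psi:\{|\zeta|>1\}\to\Omega$ be a conformal map with $\Psi(\infty)=\infty$. The \textbf{external ray} at angle $s$ is $R_s=\{\Psi(re^{is}):r>1\}$. It \textbf{lands} at $x$ if $\Psi(re^{is})\to x$ as $r\downarrow1$. The \textbf{impression} $I(s)$ is the set of all limit points of $\Psi(\zeta)$ as $\zeta\to e^{is}$. Since $X=\partial\Omega$, the impressions cover $X$. If $s_n\to s$, then all accumulation points of a sequence $x_n\in I(s_n)$ lie in $I(s)$.

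We use three classical facts; see \cite[\S17]{mil} and \cite{pom}. If $\Psi$ has limit $x$ along a curve ending at $e^{is}$, then $R_s$ lands at $x$ (Lindel\"of). Every accessible point is the landing point of a ray. The rays with angles in an interval cannot all land at one point (F.\ and M.\ Riesz).

The next lemma combines smoothness with the usual length--area argument.

\begin{ul}\label{key}
Suppose that $\delta_n>0$, $\delta_n\to0$, and $\Psi((1+\delta_n)e^{is_n})\to x$. Put
$$D_n=\Psi\big(\{\zeta:|\zeta|>1,\ |\zeta-e^{is_n}|\le\delta_n\}\big).$$
If $y_n\in\overline{D_n}$, then every accumulation point of $(y_n)$ lies in $\alpha(p,x)$.
\end{ul}

\begin{proof}
Let $A_n$ be the area of $\Psi(\{1<|\zeta|<1+3\delta_n\})$, and note that $A_n\to0$. Let $\ell_n(\rho)$ be the length of the image of the arc $\{|\zeta|>1,\ |\zeta-e^{is_n}|=\rho\}$. By the Cauchy--Schwarz inequality,
$$\int_{\delta_n}^{2\delta_n}\ell_n(\rho)^2\,d\rho\le4\pi\delta_nA_n.$$
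So for some $\rho_n\in(\delta_n,2\delta_n)$ this image $Q_n$ has length at most $\sqrt{4\pi A_n}$. The mean value inequality gives $\pi\delta_n^2|\Psi'(re^{is_n})|^2\le A_n$ for $1+\delta_n\le r\le1+2\delta_n$. Hence the point $\Psi((1+\rho_n)e^{is_n})$ of $Q_n$ is within $\sqrt{A_n/\pi}$ of $\Psi((1+\delta_n)e^{is_n})$. Therefore $\overline{Q_n}\to\{x\}$.

Having finite length, $Q_n$ has ends $a_n,b_n\in X$, which may coincide. Then $K_n=Q_n\cup\alpha(a_n,b_n)$ is a simple closed curve. The set $\Omega\setminus K_n=\Omega\setminus Q_n$ has two components. Both sides of $K_n$ accumulate on $Q_n$, so these components lie on different sides. One of them is unbounded and the other contains $D_n$. Thus $D_n$ is inside $K_n$.

Since $\alpha(a_n,b_n)\subset\alpha(p,a_n)\cup\alpha(p,b_n)$, smoothness implies that every neighborhood of $\alpha(p,x)$ contains $K_n$ for large $n$. Let $z\notin\alpha(p,x)$. An arc does not separate the plane, so there is a closed, connected, unbounded neighborhood of $z$ which misses $\alpha(p,x)$. For large $n$ it misses $K_n$, hence it lies outside $K_n$ and misses $\overline{D_n}$. So $(y_n)$ does not accumulate at $z$.
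\end{proof}

\begin{ut}\label{land}
Every external ray $R_s$ of a smooth plane dendroid lands at a point $\gamma(s)$, and $I(s)\subset\alpha(p,\gamma(s))$.
\end{ut}

\begin{proof}
Let $x$ be a limit point of $\Psi(re^{is})$ as $r\downarrow1$. Apply Lemma \ref{key} with $s_n=s$. Each $\overline{D_n}$ contains $I(s)$, so $I(s)\subset\alpha(p,x)$. If $x'$ is another such limit point, then $x'\in I(s)$ and thus $x'\le x$. By symmetry, $x'=x$.
\end{proof}

\begin{ur}
Since the impressions cover $X$, every maximal point of $X$ is a landing point. This gives a new proof of \cite[Corollary 7]{lip}.
\end{ur}

\begin{ul}\label{conn}
For each $x\in X$, the set $A(x)=\{s\in\T:x\le\gamma(s)\}$ is non-empty, closed and connected.
\end{ul}

\begin{proof}
It is non-empty because $x$ lies in an impression. If $s_n\in A(x)$ and $s_n\to s$, then an accumulation point $y$ of $(\gamma(s_n))$ satisfies $x\le y\le\gamma(s)$. So $A(x)$ is closed.

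For connectedness we may assume that $x\ne p$. Let $s,s'\in A(x)$ be distinct, and consider the simple closed curve
$$J=R_s\cup R_{s'}\cup\alpha(\gamma(s),\gamma(s'))\cup\{\infty\}$$
in the sphere. All points of $J\cap X$ are $\ge x$, so $p\notin J$. Let $W$ be the side of $J$ which does not contain $p$. If $y\in X\cap\overline W$ then $\alpha(p,y)$ meets $J$, and therefore $y\ge x$. The two rays cut $\Omega$ into two sectors, which lie on different sides of $J$. The rays in the sector contained in $W$ land in $X\cap\overline W$. Hence $A(x)$ contains one of the two intervals between $s$ and $s'$.
\end{proof}

\section{Pinched stars}

\subsection{The model}

A \textbf{profile} is a USC function $\varphi:\T\to[0,\infty)$ with $\inf\varphi=0<\sup\varphi$. Its \textbf{star} is the compact set
$$S_\varphi=\{te^{is}:0\le t\le\varphi(s)\}.$$
Let $\mathscr D_\varphi$ consist of the components of the sets $S_\varphi\cap\{|z|=t\}$ for $t\ge0$, together with the singletons outside $S_\varphi$. The components of the fibers of a map on a compact space form an upper semi-continuous decomposition. So $\mathscr D_\varphi$ is an upper semi-continuous decomposition of $\C$, and since $\inf\varphi=0$ its elements are points and arcs. By Moore's theorem \cite{moo}, there is a proper continuous surjection $\Pi:\C\to\C$ whose fibers are the elements of $\mathscr D_\varphi$. We call $\Pi$ a \textbf{pinching map} and
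$$X_\varphi=\Pi(S_\varphi)$$
a \textbf{pinched star}. Two pinching maps for $\varphi$ differ by a homeomorphism of the plane. For example, the indicator function of a Cantor set gives the Cantor fan.

\begin{up}\label{model}
Let $\varphi$ be a profile.
\begin{itemize}
\item[(1)] $X_\varphi$ is a dendroid which is smooth at $p=\Pi(0)$, and $h(\Pi(z))=|z|$ defines a height function on it.
\item[(2)] Suppose that $\varphi$ is not a positive constant on any interval, and let $P$ be its set of peaks. Then $\Pi(\varphi(s)e^{is})\in E^*(X_\varphi)$ if and only if $s\in P$, and $s\mapsto\Pi(\varphi(s)e^{is})$ is a homeomorphism of $(P,\tau_\varphi)$ onto $E^*(X_\varphi)$.
\item[(3)] $X_\varphi$ is Suslinian if and only if $\varphi$ has countably many jumps.
\end{itemize}
\end{up}

\begin{proof}
(1) The function $h$ is continuous, and each level $h^{-1}(t)$ is zero-dimensional, being the space of components of a compact set. For $x=\Pi(re^{is})\in X_\varphi$ and $t\ge0$, put $x_t=\Pi(\min\{t,r\}e^{is})$. This is well defined, because for $t\le r$ each component of $\{\varphi\ge r\}$ lies in a component of $\{\varphi\ge t\}$. It is continuous in $(x,t)$ because $\Pi$ is a quotient map on the compact set $S_\varphi$. The points $x_t$ form an arc from $p$ to $x$. Also, $x\mapsto x_t$ is constant on each connected subset of $\{h\ge t\}$, since it takes values in $h^{-1}(t)$.

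Let $K$ be a subcontinuum of $X_\varphi$ and $t_0=\min_Kh$. All points $x\in K$ have the same $x_{t_0}$, and this point belongs to $K$. Now let $x\in K$ and $t_0<t\le h(x)$. By boundary bumping, the component of $x$ in $K\cap\{h\ge t\}$ contains a point $y$ of height $t$. Then $x_t=y_t=y\in K$.

Given $x,y\in X_\varphi$, let $t_1$ be the largest $t\le\min\{h(x),h(y)\}$ with $x_t=y_t$. We have shown that every subcontinuum containing $x$ and $y$ contains the arc $\{x_t:t\ge t_1\}\cup\{y_t:t\ge t_1\}$ between them. So $X_\varphi$ is a dendroid. It is smooth at $p$ because $x_t$ is continuous.

(2) For $0<t\le\varphi(s)$, the point $\Pi(te^{is})$ is maximal exactly when $\varphi=t$ on the component of $\{\varphi\ge t\}$ containing $s$. By hypothesis, this means that $t=\varphi(s)$ and $s\in P$. The fibers of $\Pi$ over such points are singletons, and $\Pi$ is closed. So $\Pi$ maps $\{\varphi(s)e^{is}:s\in P\}$ homeomorphically onto $E^*(X_\varphi)$. Since $\varphi>0$ on $P$, this set is a copy of $(P,\tau_\varphi)$.

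(3) Suppose that there are uncountably many jumps. By Proposition \ref{fun}, uncountably many are two-sided. For each two-sided jump $s$, choose $t_s<\varphi(s)$ larger than both one-sided lower limits at $s$. The fibers through the points $te^{is}$ with $t_s\le t\le\varphi(s)$ are singletons. So these radial segments have pairwise disjoint non-degenerate images, and $X_\varphi$ is not Suslinian.

Conversely, suppose that a countable dense set $Q\subset\T$ contains all jumps. Each non-degenerate subcontinuum contains an arc of the form $\Pi([t',t'']e^{is})$, and hence a point $\Pi(te^{is})$ with $t<\varphi(s)$ rational. If $s\notin Q$, then $\varphi>t$ near $s$, so the same point is $\Pi(te^{iq})$ for some $q\in Q$. Thus one countable set meets all non-degenerate subcontinua, and $X_\varphi$ is Suslinian.
\end{proof}

\subsection{The structure theorem}

Let $X$ be a smooth plane dendroid with height function $h$, and let $\gamma$ be as in Theorem \ref{land}. We call $\varphi=h\circ\gamma$ a \textbf{conformal profile} of $X$.

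\begin{ut}\label{star}
Every smooth plane dendroid $X$ is a pinched star. More precisely, its conformal profile $\varphi$ is a Darboux profile which is not constant on any interval, and there is a pinching map $\Pi$ for $\varphi$ such that $\Pi(S_\varphi)=X$ and
$$\Pi(te^{is})=\gamma(s)_t\ \text{ for }t\le\varphi(s),\qquad\Pi(te^{is})\in R_s\ \text{ for }t>\varphi(s).$$
\end{ut}

\begin{proof}
If $s_n\to s$, then $(\gamma(s_n))$ accumulates only in $I(s)\subset\alpha(p,\gamma(s))$. So $\varphi$ is USC. Define $\Pi$ on $S_\varphi$ by $\Pi(te^{is})=\gamma(s)_t$. Suppose that $s_n\to s$ and $t_n\to t$, where $t_n\le\varphi(s_n)$. By smoothness, each accumulation point of $\gamma(s_n)_{t_n}$ lies in $\alpha(p,\gamma(s))$, and it has height $t$. Hence $\Pi$ is continuous on $S_\varphi$.

The fiber over $x\in X$ is $\{h(x)e^{is}:s\in A(x)\}$, which is non-empty and connected by Lemma \ref{conn}. On the other hand, $h$ is not constant on any arc of $X$, so $\Pi$ is constant on each component of $S_\varphi\cap\{|z|=t\}$. Thus $\Pi(S_\varphi)=X$, and the fibers are exactly these components.

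To extend $\Pi$ to the plane, we first extend $h$. Let $H_0:\C\to[0,\infty)$ be any continuous extension. For $z=\Psi(re^{is})$, let $T(z)=\Psi((1,r]e^{is})\cup\{\gamma(s)\}$ and
$$H(z)=r-1+\max_{T(z)}H_0.$$
Put $H=h$ on $X$. Along $R_s$, the function $H$ is strictly increasing and has range $(\varphi(s),\infty)$.

\smallskip

\textit{Claim 1: $H$ is continuous.}

\smallskip

Let $z_n\in\Omega$ and $z_n\to z$. Suppose first that $z\in R_s$. The set $T(z)\cap\Omega$ is dense in $T(z)$, and each of its points is a limit of points of the sets $T(z_n)$. So $\liminf H(z_n)\ge H(z)$. The sets $T(z_n)$ accumulate only on $T(z)\cup I(s)$, and $H_0\le H_0(\gamma(s))$ on $I(s)$. So $\limsup H(z_n)\le H(z)$.

Now suppose that $z\in X$. By Lemma \ref{key}, the sets $T(z_n)$ accumulate only on $\alpha(p,z)$, where $H_0\le h(z)$. Since $z_n\in T(z_n)$ and $|\Psi^{-1}(z_n)|\to1$, we get $H(z_n)\to h(z)$. This proves Claim 1.

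\smallskip

The map which sends $z\in R_s$ to $H(z)e^{is}$ is a continuous bijection of $\Omega$ onto $\C\setminus S_\varphi$. By invariance of domain it is a homeomorphism. Define $\Pi$ on $\C\setminus S_\varphi$ to be its inverse. Then $H(\Pi(u))=|u|$ for all $u\in\C$.

\smallskip

\textit{Claim 2: $\Pi$ is continuous.}

\smallskip

It remains to consider points $u_n=t_ne^{is_n}\notin S_\varphi$ converging to $u\in S_\varphi$. We may assume that $s_n\to s$ and $t_n\to t\le\varphi(s)$, where $u=te^{is}$. The sequence $(\Pi(u_n))$ is bounded by the definition of $H$. Let $z$ be one of its accumulation points, so that $H(z)=t$. If $z$ were in $\Omega$, then it would lie on $R_s$ and satisfy $H(z)>\varphi(s)$. So $z\in I(s)$, and therefore $z=\gamma(s)_t=\Pi(u)$. This proves Claim 2.

\smallskip

The identity $H(\Pi(u))=|u|$ shows that $\Pi$ is proper. Since $H$ takes arbitrarily small values on $\Omega$ near $p$, and $H>\varphi(s)$ on $R_s$, we have $\inf\varphi=0$. Thus $\varphi$ is a profile and $\Pi$ is a pinching map.

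If $\varphi$ were constant on an interval, then $\gamma(s)=\Pi(\varphi(s)e^{is})$ would be constant there, contrary to the Riesz theorem. Finally, suppose that $\varphi<t<\varphi(s)$ on some interval $(s-\delta,s)$. As $s'\uparrow s$, the curve $\Pi(te^{is'})$ stays in $\Omega$ and tends to $\gamma(s)_t$. Its preimage under $\Psi$ ends at $e^{is}$. Lindel\"of's theorem gives $\gamma(s)_t=\gamma(s)$, a contradiction. The right side is treated in the same way, so $\varphi$ is Darboux.
\end{proof}

\begin{uc}\label{dict}
Let $X$ be a smooth plane dendroid, and let $P$ be the set of peaks of its conformal profile $\varphi$. Then $P=\gamma^{-1}(E^*(X))$, and $\gamma$ is a homeomorphism of $(P,\tau_\varphi)$ onto $E^*(X)$. Moreover, $X$ is Suslinian if and only if $\varphi$ has countably many jumps.
\end{uc}

\begin{proof}
Proposition \ref{model} and Theorem \ref{star}.
\end{proof}

\section{Creation of peaks}

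A continuous function has non-peaks in every interval, by Proposition \ref{fun}(3). We now show that dense jumps on both sides allow us to remove all non-peaks. The idea is to cut the circle into short intervals, and to arrange that on each of them the infimum is approached at the right end but never attained. The next step does the same for left ends, and so on.

For a USC function $g$ we write $\beta(a)=\liminf_{x\uparrow a}g(x)$.

\begin{ul}\label{stairs}
Let $g$ be USC and $\varepsilon>0$. Suppose that the left jumps of $g$ are dense in $[c,d]$ and include $d$. Then there are points $c=a_k<\dots<a_1<a_0=d$ such that for each $i<k$, the point $a_i$ is a left jump and
$$g\ge\beta(a_i)-2\varepsilon\quad\text{on }[a_{i+1},a_i).$$
\end{ul}

\begin{proof}
Suppose that $a=a_i>c$ has been chosen. If $g\ge\beta(a)-\varepsilon$ on $(c,a)$, then the same holds at $c$ by semi-continuity; put $a_{i+1}=c$ and stop. Otherwise let
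$$x=\sup\{s\in(c,a):g(s)<\beta(a)-\varepsilon\}.$$
Then $c<x<a$ and $g\ge\beta(a)-\varepsilon$ on $[x,a)$, while $\beta(x)\le\beta(a)-\varepsilon$. If $x$ is a left jump, put $a_{i+1}=x$. If not, then $g$ is within $\varepsilon/2$ of $\beta(a)-\varepsilon$ on some interval $(x',x]\subset(c,a)$, and we let $a_{i+1}$ be a left jump in this interval. In both cases the required inequality holds and $\beta(a_{i+1})\le\beta(a)-\varepsilon/2$. Since $g$ is bounded, the process stops.
\end{proof}

\begin{ul}\label{tents}
Let $a$ be a left jump of a USC function $g$, and suppose that $g\ge\beta(a)-2\varepsilon$ on $[a',a)$. Put $t=\beta(a)-3\varepsilon$. There is a continuous $v:(a',a)\to[0,4\varepsilon]$ such that:
\begin{itemize}
\item[(i)] the infimum of $g-v$ on each compact subset of $(a',a)$ is greater than $t$;
\item[(ii)] $\liminf_{x\uparrow a}(g-v)(x)=t$;
\item[(iii)] $g-v<g(a')$ at points arbitrarily close to $a'$;
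\item[(iv)] $v(x)\to0$ as $x\downarrow a'$, and $v$ vanishes on the part of $(a',a)$ in some $\tau_g$-neighborhood of $a$.
\end{itemize}
\end{ul}

\begin{proof}
We build $v$ from two sequences of tent functions with disjoint supports.

Fix $\lambda$ with $\beta(a)<\lambda<g(a)$. In the right half of $(a',a)$, choose $x_k\uparrow a$ with $g(x_k)<\lambda$ and $g(x_k)\to\beta(a)$. Since $g$ is USC, there are disjoint closed intervals $I_k$ centered at $x_k$ and shrinking to $a$, on which $g<\lambda$. The numbers $m_k=\inf_{I_k}g$ tend to $\beta(a)$. Over $I_k$ place a tent with apex above $x_k$ and height $(1-1/k)(m_k-t)$. The heights tend to $3\varepsilon$, and we discard the finitely many tents higher than $4\varepsilon$. On $I_k$ we have $g-v\ge t+(m_k-t)/k$, and $(g-v)(x_k)\to t$.

In the left half choose $y_k\downarrow a'$. Over disjoint intervals centered at the $y_k$ and shrinking to $a'$, place tents of height $\max\{g(y_k)-g(a'),0\}+1/k$. These heights tend to $0$ because $g$ is USC. We discard the finitely many tents higher than $\varepsilon/2$.

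Let $v=0$ elsewhere. Outside the intervals $I_k$ we have $g-v\ge t+\varepsilon/2$, which gives (i) and (ii). The points $y_k$ give (iii). Near $a$, the function $v$ vanishes wherever $g>\lambda$, which gives (iv).
\end{proof}

\begin{ul}\label{step}
Let $g$ be USC, let $b:\T\to[0,\infty)$ be continuous, and let $\delta>0$. Suppose that the left jumps of $g$ are dense in $U=\{b>0\}$. Then there are functions $v$ and $b'$ on $\T$, with $0\le v\le b/2$ and $0\le b'\le b/2$, such that $b'$ is continuous, $-v$ is USC and $\tau_g$-continuous, and the following holds. If $g-v-b'\le\varphi\le g-v$ and $s\in U$, then:
\begin{itemize}
\item[(a)] if $b'(s)=0$, then $s$ is a peak of $\varphi$;
\item[(b)] if $b'(s)>0$, then $\varphi$ takes a value less than $\varphi(s)$ in $(s,s+\delta)$.
\end{itemize}
\end{ul}

\begin{proof}
Choose a set of left jumps which is closed and discrete in $U$, and which cuts $U$ into intervals $[c,d]\subset U$ of length less than $\delta$. Subdivide each of them by Lemma \ref{stairs}, with $\varepsilon=\frac18\min_{[c,d]}b$. The set $Q$ of all division points consists of left jumps, and is closed and discrete in $U$. On each component $(a',a)$ of $U\setminus Q$, define $v$ and $t$ by Lemma \ref{tents}. Put $v=0$ elsewhere.

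Then $0\le v\le b/2$, so $v$ is continuous at all points outside $Q$. At points of $Q$ it vanishes and is $\tau_g$-continuous by (iv). Hence $-v$ is USC and $\tau_g$-continuous.

By (i), there is a continuous function $\eta$ on $U\setminus Q$ with $0<\eta<g-v-t$ on each component. Let
$$b'=\min\{\eta,\ b/2,\ \dist(\cdot\,,Q\cup(\T\setminus U))\}$$
on $U\setminus Q$, and $b'=0$ elsewhere.

Suppose that $g-v-b'\le\varphi\le g-v$. On a component $(a',a)$ we have $\varphi>t$, whereas $\liminf_{x\uparrow a}\varphi(x)\le t$ by (ii). This proves (b). At a point $a\in Q$ we have $\varphi(a)=g(a)$. There are lower values immediately to the left of $a$ by (ii), and immediately to the right of $a$ by (iii) for the next component. This proves (a).
\end{proof}

\begin{ut}\label{peaks}
Let $f$ be USC and let $b:\T\to[0,\infty)$ be continuous. Suppose that the left jumps and the right jumps of $f$ are both dense in $U=\{b>0\}$. Then there is a USC function $\varphi$ such that $f-b\le\varphi\le f$, $\tau_\varphi=\tau_f$, and every point of $U$ is a peak of $\varphi$.
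\end{ut}

\begin{proof}
Put $g_0=f$ and $b_0=b$. For odd $n$, apply Lemma \ref{step} to $g_{n-1}$ and $b_{n-1}$ with $\delta=1/n$. For even $n$, apply its mirror image. Call the resulting functions $v_n$ and $b_n$, and put $g_n=g_{n-1}-v_n$. By Proposition \ref{fun}(1) we have $\tau_{g_n}=\tau_f$. So $g_n$ has the same left and right jumps as $f$, and the induction can continue.

Both $v_n$ and $b_n$ are at most $b_{n-1}/2$. Hence $\sum v_n$ converges uniformly and $\sum_{k>n}v_k\le b_n$. Let $\varphi=f-\sum v_n$. The function $-\sum v_n$ is USC and $\tau_f$-continuous, so $\varphi$ is USC and $\tau_\varphi=\tau_f$. Moreover $g_n-b_n\le\varphi\le g_n$ for all $n\ge0$.

Let $s\in U$. If $b_n(s)=0$ for some $n$, then $s$ is a peak by (a), applied to the least such $n$. Otherwise (b) gives values less than $\varphi(s)$ in $(s,s+1/n)$ for all odd $n$, and in $(s-1/n,s)$ for all even $n$. Again $s$ is a peak.
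\end{proof}

\begin{uc}\label{real}
Let $f$ be USC, and suppose that its left jumps and its right jumps are both dense in $\T$. Let $G$ be either $\T$ or an interval with $\overline G\ne\T$. Then there is a smooth plane dendroid $X$ such that $E^*(X)$ is homeomorphic to $(G,\tau_f)$ and $p\in\overline{E^*(X)}$. If $G=\T$ and $f$ has countably many jumps, then $X$ is Suslinian.
\end{uc}

\begin{proof}
We may assume that $1\le f\le2$. If $G$ is closed, apply Theorem \ref{peaks} to $f$ with $b=1$, and call the result $g$. All points are peaks of $g$, so $\inf_Gg$ is not attained on $G$. Let $\varphi=g-\inf_Gg$ on $G$, and $\varphi=0$ elsewhere.

If $G$ is not closed, let $b$ be the distance to the finite set $\overline G\setminus G$. On the set $\{b>0\}$, the USC function $2bf$ has the same graph topology as $f$. Apply Theorem \ref{peaks} to $2bf$ and $b$, obtaining $g$ with $b\le g\le4b$. Let $\varphi=g$ on $\overline G$, and $\varphi=0$ elsewhere.

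In both cases $\varphi$ is a profile, $\{\varphi>0\}=G$, every point of $G$ is a peak, and $\tau_\varphi=\tau_f$ on $G$. Also $\inf_G\varphi=0$. Proposition \ref{model} shows that $X=X_\varphi$ has the required properties.
\end{proof}

\section{Spaces of endpoints}

\subsection{Circular coordinates}

A \textbf{circular coordinate} on a space $Y$ is a continuous injection $\iota:Y\to\T$ with two properties:
\begin{itemize}
\item[(C1)] each point of $Y$ has a basis of neighborhoods of the form $\iota^{-1}(F)$, where $F$ is closed in $\T$;
\item[(C2)] on each open interval contained in $\iota(Y)$, the map $\iota^{-1}$ is neither continuous from the left nor continuous from the right.
\end{itemize}
Thus (C2) asks for at least one discontinuity of each kind in the interval. If $\T$ is replaced by the Cantor set, then (C1) describes the almost zero-dimensional spaces; compare \cite{ot,dvm}.

The first part of the next proof is a standard argument from the theory of fine topologies \cite{lmz}.

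\begin{ul}\label{ury}
Let $\iota$ be a circular coordinate on $Y$. There is a USC function $f$ on $\T$, whose left jumps and right jumps are both dense, such that $\iota$ is an embedding of $Y$ into $(\T,\tau_f)$.
\end{ul}

\begin{proof}
Identify $Y$ with $G=\iota(Y)$, carrying a topology $\tau$ finer than the usual one. Until the last paragraph, closed means relatively closed in $G$ in the usual topology.

Let $F$ be closed and non-empty, and let $O\supset F$ be $\tau$-open. By (C1) and the Lindel\"of property, $F$ is covered by the $\tau$-interiors of closed sets $N_1,N_2,\ldots\subset O$. The set
$$F'=F\cup\bigcup_i\{y\in N_i:\dist(y,F)\le1/i\}$$
is closed, and $F\subset\inte_\tau F'\subset F'\subset O$. Repeating this as in Urysohn's lemma, we obtain closed sets $F_r\subset O$ for dyadic $r\in(0,1]$, with $F_1=F$ and $F_{r'}\subset\inte_\tau F_r$ for $r<r'$. Put $\omega(y)=\sup\{r:y\in F_r\}$, where $\sup\varnothing=0$. The sets $\{\omega\ge t\}$ are closed and the sets $\{\omega>t\}$ are $\tau$-open. So $\omega$ is USC and $\tau$-continuous. It equals $1$ on $F$ and vanishes outside $O$.

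By (C1) and second countability, there are countably many such functions $\omega_i$ with the following property: if $y\in O\in\tau$, then some $\omega_i$ equals $1$ at $y$ and vanishes outside $O$. The function $f_0=\sum2^{-i}\omega_i$ is USC and $\tau$-continuous on $G$. If $y_n\to y$ and $f_0(y_n)\to f_0(y)$, then semi-continuity forces $\omega_i(y_n)\to\omega_i(y)$ for each $i$, so $y_n\to y$ in $\tau$. Thus $\tau$ is the graph topology of $f_0$.

Extend $f_0$ to a USC function on $\T$ by taking upper limits on $\overline G\setminus G$ and the value $0$ off $\overline G$. Fix a countable basis of open intervals. In each basic interval not contained in $G$, choose a point $z_k\notin G$. Adding $\sum2^{-k}\mathbf 1_{\{z_k\}}$ creates a two-sided jump at each $z_k$ and changes nothing on $G$. The other basic intervals contain left and right jumps by (C2).
\end{proof}

\subsection{Characterizations}

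\begin{ut}\label{embed}
For a space $Y$, the following are equivalent:
\begin{itemize}
\item[(1)] $Y$ embeds into $E^*(X)$ for some smooth plane dendroid $X$;
\item[(2)] $Y$ has a circular coordinate;
\item[(3)] $Y$ embeds into $E^*(B)$ for some Bellamy dendroid $B$.
\end{itemize}
If $X$ in \textnormal{(1)} is Suslinian, then $B$ in \textnormal{(3)} can be chosen Suslinian.
\end{ut}

\begin{proof}
(1)$\Rightarrow$(2): By Corollary \ref{dict}, we may regard $Y$ as a subspace of $(P,\tau_\varphi)$, where $\varphi$ is a conformal profile of $X$ and $P$ is its set of peaks. Let $\iota$ be the inclusion. Since $\varphi$ is USC, the sets
$$\{s':|s'-s|\le\delta,\ \varphi(s')\ge\varphi(s)-\delta\},\qquad\delta>0,$$
are closed in $\T$ and form a $\tau_\varphi$-neighborhood basis at $s$. This gives (C1), and Proposition \ref{fun}(3) gives (C2).

(2)$\Rightarrow$(1): Lemma \ref{ury} and Corollary \ref{real} with $G=\T$.

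(1)$\Rightarrow$(3): Let $\varphi$ and $P$ be as above, and fix a countable basis of open intervals. In each basic interval which lacks left jumps or right jumps of $\varphi$, choose a point which is neither a peak nor a jump. This is possible by Proposition \ref{fun}(3). Let $Z$ be the set of chosen points, let $u$ be the function given for $Z$ by Proposition \ref{fun}(4), and put $f=\varphi+u$.

At each point of $\T$, one of $\varphi$ and $u$ is continuous. So $f$ is USC and Darboux, its left jumps and right jumps are dense, and its set of jumps is that of $\varphi$ together with $Z$. Since $u$ is continuous at the points of $P$, we have $\tau_f=\tau_\varphi$ on $P$. Let $B$ be given by Corollary \ref{real} with $G=\T$. Then $E^*(B)$ is connected and contains a copy of $E^*(X)$. The initial point of $B$ is in the closure of $E^*(B)$, so $E(B)$ is connected as well. If $X$ is Suslinian, then $f$ has countably many jumps and $B$ is Suslinian.

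(3)$\Rightarrow$(1) is trivial.
\end{proof}

For connected spaces the embedding can be made onto, and the space itself decides whether the dendroid is Suslinian.

\begin{ut}\label{main}
Let $Y$ be a non-degenerate connected space. The following are equivalent:
\begin{itemize}
\item[(1)] $Y$ is homeomorphic to $E^*(X)$ for some smooth plane dendroid $X$;
\item[(2)] $Y$ has a circular coordinate;
\item[(3)] $Y$ is homeomorphic to $E^*(X)$ for some Bellamy dendroid $X$.
\end{itemize}
Moreover, a dendroid $X$ as in \textnormal{(1)} is Suslinian if and only if $Y$ is locally connected at all but countably many points.
\end{ut}

\begin{proof}
In view of Theorem \ref{embed}, the equivalence will follow from (2)$\Rightarrow$(3). Let $\iota$ be a circular coordinate. Its image $G$ is $\T$ or an interval. In the second case we may compose $\iota$ with a homeomorphism of $G$ onto a shorter interval, and so assume that $\overline G\ne\T$. Lemma \ref{ury} and Corollary \ref{real} give $X$ with $E^*(X)$ homeomorphic to $Y$ and $p\in\overline{E^*(X)}$. Then $E(X)$ is connected.

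Now let $X$ be as in (1), and identify $Y$ with $(P,\tau_\varphi)$ by Corollary \ref{dict}. Then $P$ is $\T$ or an interval. By Proposition \ref{fun}(2), only countably many jumps lie outside the interior of $P$. So it suffices to show that $Y$ is locally connected at an interior point $s$ of $P$ exactly when $\varphi$ is continuous at $s$.

If $\varphi$ is continuous at $s$, then the intervals around $s$ form a $\tau_\varphi$-neighborhood basis. They are $\tau_\varphi$-connected because $\varphi$ is Darboux. Suppose instead that $s$ is, say, a left jump. Choose $\lambda<\varphi(s)$ greater than the left lower limit at $s$, and a short interval $J$ around $s$. By the Darboux property, every $\tau_\varphi$-neighborhood of $s$ contains points just to the left of $s$. A connected one inside $J$ therefore contains an interval $[s',s]$, and with it points where $\varphi<\lambda$. So $J\cap\{\varphi>\lambda\}$ contains no connected $\tau_\varphi$-neighborhood of $s$.
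\end{proof}

\begin{ur}
Condition (C2) is stronger than the obvious requirement that $Y$ contain no arc. Let $o_+(x)=\cos(1/x)$ for $x>0$, and $o_+(x)=1$ for $x\le0$. Let $Y$ be the graph of $\sum2^{-k}o_+(x-q_k)$ over $[0,1]$, where $(q_k)$ lists the rationals. Then $Y$ is connected, contains no arc, and its projection to $[0,1]$ satisfies (C1). A continuous injection of $Y$ into $\T$ carries the graph over each interval to a connected set, so over $[0,1/2]$ it is the projection followed by an embedding. Since the function is continuous from the left, (C2) fails. Thus $Y$ does not embed into any $E^*(X)$.
\end{ur}

\section{Suslinian Bellamy dendroids}

\subsection{The example}

We first show that the accessibility property of Bellamy's example can be recognized from the endpoint space. In particular, it does not depend on the embedding.

\begin{up}\label{acc}
For a smooth plane dendroid $X$, the following are equivalent:
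\begin{itemize}
\item[(1)] every accessible point of $X$ belongs to $E^*(X)$;
\item[(2)] $E^*(X)$ is non-degenerate and connected, and has no cut point.
\end{itemize}
\end{up}

\begin{proof}
The set of accessible points is $\gamma(\T)$. So by Corollary \ref{dict}, (1) says that the set $P$ of peaks of the conformal profile is all of $\T$. If $P=\T$, then (2) follows from the Darboux property. Conversely, (2) implies that $P$ is $\T$ or an interval. In the latter case, an interior point of $P$ would be a cut point.
\end{proof}

\begin{ut}\label{ex}
There is a Suslinian Bellamy dendroid $B$ such that, in every embedding of $B$ into the plane, only endpoints are accessible.
\end{ut}

\begin{proof}
Let $f$ be given by Proposition \ref{fun}(4) for a countable dense set $Z\subset\T$. By Corollary \ref{real} with $G=\T$, there is a Suslinian smooth plane dendroid $B$ such that $E^*(B)$ is homeomorphic to $(\T,\tau_f)$ and $p\in\overline{E^*(B)}$. Since $f$ is Darboux, $E^*(B)$ is connected and has no cut point. Hence $E(B)$ is connected, and Proposition \ref{acc} applies to every copy of $B$ in the plane.
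\end{proof}

\begin{ur}
This answers Question 1 of \cite{lip} affirmatively and Question 2 negatively. It also shows that the alternative of a Bellamy dendroid cannot be removed from \cite[Theorem 22 and Corollary 23]{lip}.
\end{ur}

\subsection{Rational dendroids}

We finish by showing that Suslinian cannot be strengthened to rational in Theorem \ref{ex}.

\begin{ul}\label{cut}
Every rational smooth dendroid $X$ has a cut point which is not an endpoint.
\end{ul}

\begin{proof}
Take a non-empty open set $U_0$ with countable boundary such that $p\notin\overline{U_0}$. Put $V=X\setminus\overline{U_0}$ and $U=X\setminus\overline V$. Then $X$ is the disjoint union of $U$, $V$ and $S=\partial U=\partial V$. The set $S$ is non-empty, compact and countable, so it has an isolated point $c$, and $c\ne p$. Let $t=h(c)$ and $M=\{y:y\ge c\}$.

The set $M$ is compact, and $y_t=c$ for all $y\in M$. So there are $\varepsilon\in(0,t)$ and an open set $O\supset M$ such that
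$$y_r\notin S\setminus\{c\}\quad\text{whenever }y\in O\text{ and }|r-t|\le\varepsilon.$$
The point $c_{t-\varepsilon}$ lies in $U$ or in $V$. The remaining argument is symmetric in these two sets, so say it lies in $V$. After shrinking $O$, we have $y_{t-\varepsilon}\in V$ for all $y\in O$.

Let $W=\{y\in O:y_{t+\varepsilon}\in U\}$. This set is open. It is non-empty because it contains all points of $U$ near $c$. If $y\in W$, then the path $y_r$ passes from $V$ to $U$ as $r$ runs through $[t-\varepsilon,t+\varepsilon]$. It must pass through $c$, so $y>c$. Consequently
$$W\cup\{c\}=\{y\in M:y_{t+\varepsilon}\in\overline U\},$$
which is closed and misses $p$. Thus $c$ separates $W$ from $p$. It is not an endpoint because $p<c<y$ for $y\in W$.
\end{proof}

\begin{ut}\label{rat}
If $X$ is a rational smooth plane dendroid, then $E(X)$ is zero-dimensional. In particular, no Bellamy dendroid is rational.
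\end{ut}

\begin{proof}
Suppose that $C\subset E(X)$ is connected and non-degenerate. Then $\overline C$ is a rational dendroid, and it is smooth by \cite[Corollary 6]{ce}. The cut point of $\overline C$ given by Lemma \ref{cut} is not in $C$. This is impossible, since $C$ is connected and dense in $\overline C$. So $E(X)$ is hereditarily disconnected. By \cite[Theorem 17]{lip}, a hereditarily disconnected endpoint set of a Suslinian smooth plane dendroid is zero-dimensional.
\end{proof}

\section{Questions}

By Proposition \ref{model} and Corollary \ref{dict}, the spaces $E^*(X)$ are exactly the graphs of nowhere constant profiles over their sets of peaks. Theorem \ref{main} turns this into an intrinsic characterization only in the connected case.

\begin{uq}
Which disconnected spaces with a circular coordinate are homeomorphic to $E^*(X)$ for a smooth plane dendroid $X$?
\end{uq}

Smoothness was essential in the proof of Lemma \ref{cut}.

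\begin{uq}
Can a rational plane dendroid, not assumed to be smooth, have a connected endpoint set?
\end{uq}

\end{document}
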